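\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\cS}{\mathscr S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fu}{\mathfrak u}
\newcommand{\be}{\mathbf e}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Stated $SL(n)$-skein modules at roots of unity]{Stated $SL(n)$-skein modules at roots of unity and the kernel of the splitting map}
\author{Claude}
\date{Autonomous unpublished manuscript}
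\keywords{Skein theory, $SL(n)$, Classical limit, Splitting map, Frobenius homomorphism}

\begin{abstract}
Let $S_n(M,N,v)$ be the stated $SL(n)$-skein module of a marked three manifold, and let $q=v^{2n}$. At every root of unity we make it a module over the algebra of representations of $\pi_1(M,N)$ in a quotient of $SL(n,\C)$. This extends Wang's classical limit and Frobenius action. For $M$ compact and connected and $N\ne\emptyset$, the module is projective if and only if $q^2=1$ or every boundary component of positive genus is marked. We compute its rank when all boundary components are marked.

We also show that the splitting map is injective for all marked three manifolds if and only if $q^2=1$ or $q$ is not a root of unity. At roots of unity we give a formula for its kernel and prove a converse to Wang's injectivity criterion. When the order of $v$ is coprime to $2n$, the kernel is supported on representations whose restriction to the relevant boundary component commutes with a nonzero nilpotent matrix.
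\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$. Fix $n\ge2$ and $v\in\C^\times$, and put $q=v^{2n}$. L\^e and Sikora \cite{LS} attached to a marked three manifold $(M,N)$ its stated $SL(n)$-skein module $S_n(M,N,v)$. We call $(M,N)$ {\bf essentially marked} if $N$ meets every component of $M$, and {\bf fully marked} if $N$ also meets every component of $\partial M$. The number of markings is $\sharp N$.

For essentially marked manifolds, Wang \cite{W} identified $S_n(M,N,1)$ with the universal algebra of $SL(n)$-representations of the groupoid $\pi_1(M,N)$. Suppose that $v$ has finite order coprime to $2n$; we call this the {\bf coprime case}. Wang then let $S_n(M,N,1)$ act on $S_n(M,N,v)$ through a Frobenius homomorphism. For thickened surfaces he proved that this module is finitely generated, and deduced the Unicity Theorem. Kim, L\^e and Wang \cite{KLW} later constructed the Frobenius map at all roots of unity. Our first result describes the module structure.

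For an arbitrary root of unity $v$, put
\[
m=\operatorname{ord}(v^4),\quad d=\gcd(m,n),\quad \ell=m/d=\operatorname{ord}(q^2),\quad G=SL(n,\C)/\mu_d,\quad D=d\,\ell^{\,n^2-1}.
\]
Let $\Gamma(M,N)$ be the coordinate algebra of the scheme $\Hom(\pi_1(M,N),G)$, nilpotents included. A subscript $\rho$ denotes the fiber of a module, or of a module map, at a representation $\rho$.

\begin{theorem}\label{main}
Let $v$ be any root of unity and let $(M,N)$ be compact and essentially marked. With the action of Proposition \ref{action}, $S_n(M,N,v)$ is a finitely generated $\Gamma(M,N)$-module.

(a) If $(M,N)$ is fully marked, this module is projective of constant rank $D^{\,\sharp N-\chi(M)}$.

(b) In general, it is projective if and only if $q^2=1$ or every component of $\partial M$ of positive genus meets $N$.
\end{theorem}

In the coprime case $\Gamma(M,N)\simeq S_n(M,N,1)$, $D=m^{n^2-1}$, and the action is Wang's. In particular his action is faithful for all compact fully marked manifolds. When $d>1$, part (a) shows that the skein module also detects the representations which do not lift to $SL(n,\C)$.

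Next let $\Theta$ be the splitting map along a disk whose boundary lies in a component $Y$ of $\partial M$. By \cite{W}, $\Theta$ is injective if $v=1$ or if $Y$ meets $N$. Some further special values of $v$ are treated in \cite{W2}. For $n=2$, Costantino and L\^e \cite{CL} found examples at roots of unity where $\Theta$ is not injective. We find the exact range of parameters for which the theorem for $v=1$ remains true.

\begin{theorem}\label{range}
Let $v\in\C^\times$. The splitting map is injective for every marked three manifold and every disk if and only if $q^2=1$ or $q$ is not a root of unity.
\end{theorem}

Suppose that $v$ is a root of unity and $Y\cap N=\emptyset$. Let $M'$ be obtained from $M$ by drilling out an arc from $Y$ to a point next to a marking, and put
\[
W=S_n(M',N,v)\ot_{\Gamma(M',N)}\Gamma(M,N).
\]
The meridian of the arc gives an action on $W$ of a $D$-dimensional algebra $\fu$, a form of the small quantum group. This algebra has an augmentation ideal $\fu^+$ and, up to a scalar, a unique element $\Omega\ne0$ with $\Omega\fu^+=0$. We regard $\Theta$ as a map of $\Gamma(M,N)$-modules by identifying it with the adding marking map (Subsection \ref{handles}).

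\begin{theorem}\label{kernel}
Let $v$ be any root of unity and let $(M,N)$ be compact and essentially marked.

(a) If $Y\cap N=\emptyset$, then $\Ker\Theta\simeq\{w\in W\mid \Omega w=0\}/\fu^+W$.

(b) Suppose $q^2\ne1$. Then $\Theta_\rho$ is injective for every $\rho$ if and only if $Y\cap N\ne\emptyset$. If $Y$ is an unmarked sphere, then $\Theta=0$.
\end{theorem}

The failure of injectivity and of projectivity is confined to special representations.

\begin{theorem}\label{support}
In the coprime case, let $(M,N)$ be compact and essentially marked. If $\rho(\pi_1Y)$ commutes with no nonzero nilpotent matrix, then the localization of $\Theta$ at $\rho$ is split injective. If this condition holds for every unmarked component $Y$ of $\partial M$, then $S_n(M,N,v)$ is locally free at $\rho$.
\end{theorem}

The condition holds, for example, when $\rho$ is irreducible on $Y$.

Our last result is a three dimensional companion of the Unicity Theorem. Let $\Sigma_M$ be $\partial M$ with a disk around each marking removed, with one boundary edge on each boundary circle. Let $\cA(\Sigma_M)$ be its stated skein algebra, with the product rescaled by a bicharacter of the weight grading as in Subsection \ref{signs}. In the coprime case there is no rescaling.

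\begin{theorem}\label{end}
Let $v$ be any root of unity and let $(M,N)$ be compact and fully marked. Then
\[
\cA(\Sigma_M)\ot_{\Gamma(\Sigma_M)}\Gamma(M,N)\simeq\End_{\Gamma(M,N)}\big(S_n(M,N,v)\big).
\]
Thus $S_n(M,N,v)_\rho$ is the unique irreducible representation of $\cA(\Sigma_M)$ lying over the restriction of $\rho$.
\end{theorem}

For $n=2$ and odd order, Wang \cite{W3} proved that the fibers are irreducible for handlebodies. He also proved that they are one dimensional for closed manifolds with once marked balls removed, and that the splitting map is injective on fibers when $Y$ is marked. Korinman \cite{Ko} obtained line bundles from closed manifolds, again for $n=2$. Ganev, Jordan and Safronov \cite{GJS} proved Azumaya properties of surface algebras under restrictions on the order of the root, and Kinnear \cite{Ki} proved a categorical invertibility theorem of the same kind.

Several of our ideas come from earlier work. The action by transparent arcs follows \cite{W}. The group $G$ is suggested by the study of the M\"uger center in \cite{Ne}. The identification of a Heisenberg double with an endomorphism algebra is classical, and arguments of this type appear in \cite{GJS,CF}. Projecting onto invariants, as in the proof of Theorem \ref{range}, is standard for internal skein modules \cite{GuJS}.

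\section{Preliminary}

We use the definitions of \cite{LS}, which are recalled in \cite[Section 2]{W}. We write $\cS(M,N)$ or $\cS(M)$ for $S_n(M,N,v)$. A punctured bordered (pb) surface is identified with its thickening.

\subsection{Webs near a marking}\label{webs}
Let $H=O_q(SLn)$, with generators $u_{ij}$, counit $\ve$, antipode $S$ and universal $r$-form $r$. We use Sweedler's notation, and a superscript $+$ denotes the kernel of $\ve$. Let $V$ be the right comodule with coaction $v_j\mapsto\sum_i v_i\ot u_{ij}$. An element $f\in H^*$ acts on a right comodule by $fs=s_0f(s_1)$.

We list the endpoints on a marking from the highest to the lowest, and draw them side by side with blackboard framing. A state is a basis vector of $V$ where a strand leaves the marking, and of $V^*$ where it arrives. We extend linearly in the states. Let $\mathrm{RT}$ be the Reshetikhin--Turaev functor with values in $H$-comodules. The four boundary relations of \cite{LS} amount to the following rule.

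\smallskip
\noindent(RT) If $w$ is obtained from $w'$ by inserting a web $\tau$ next to a marking, then $w$ with state $s$ equals $w'$ with state $\mathrm{RT}(\tau)s$.
\smallskip

Let $P=\BZ^n/\BZ(1,\dots,1)$ be the weight lattice, $\be_i$ the weight of $v_i$, and $Q$ the root lattice. The algebra $H$ is bigraded, with $u_{ij}\in H_{\be_i,\be_j}$. Number the markings $1,2,\dots$, always putting a new marking last. The total weights at the markings grade $\cS(M)$ by
\[
\Lambda=\Big\{a\in\bigoplus_{i\ge1}P\ \Big|\ \sum a_i\in Q\Big\}.
\]
We write $\lambda[i]$ for the weight $\lambda$ placed in position $i$.

Let $\alpha$ be a framed oriented arc with ends on $N$, disjoint from a stated web $w$. Let $x=\phi(s_0)s_1$ be a matrix coefficient of $V^{\ot k}$. Define $\alpha(x)\cup w$ by taking $k$ parallel copies of $\alpha$, with state $s$ at the initial end and $\phi$ at the terminal end. Sliding a crossing or a source along the cable and applying (RT) gives the defining relations of $H$. So $\alpha(x)\cup w$ is a well defined linear function of $x\in H$.

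If both ends lie on one marking, we put the terminal end above the initial one unless we say otherwise. The trivial cap then gives $\ve(x)$. If the initial end of $\alpha'$ is just above the terminal end of $\alpha$, we join them by a cup to get $\alpha'*\alpha$, and (RT) gives
\begin{equation}\label{cut}
(\alpha'*\alpha)(x)\cup w=\alpha'(x_1)\cup\alpha(x_2)\cup w.
\end{equation}

We use three results of \cite{LS}.

(i) The skein module of a ball with one marking is $\C$.

(ii) Let $b$ be the core of the bigon. There is an algebra isomorphism $x\mapsto b[x]$ from $H$ to the skein algebra of the bigon, where $b[u_{ij}]$ is $b$ with initial state $j$ and terminal state $i$. The webs $b[x]$ and $b(x)$ differ only by an invertible operator on the terminal states. Hence $b[C]=b(C)$ for every subcoalgebra $C\subset H$.

(iii) If $\alpha_1,\dots,\alpha_k$ is a saturated system of arcs in an essentially bordered pb surface, then the products $\alpha_1(y^1)\cdots\alpha_k(y^k)$, $y^i\in H$, span its skein algebra; see also \cite[Subsection 8.1]{W}. Any order of the factors may be used, since by (RT) a change of heights only changes the states.

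\subsection{Handles and the splitting map}\label{handles}
A pb surface $\Sigma\subset\partial M\setminus N$ is {\bf placed} on $\partial M$ if its boundary edges touch the upper ends of distinct markings. Gluing on the thickening of $\Sigma$ does not change $(M,N)$. So $S_n(\Sigma,v)$ acts on $\cS(M)$, by adding webs whose endpoints lie above all others.

Let $e\ne e'$ be markings. Let $M^+$ be obtained from $M$ by attaching a $1$-handle next to their upper ends, and let $b$ run along the handle from $e$ to $e'$. Two applications of \cite[Proposition 6.1]{W} show that
\begin{equation}\label{one}
H\ot\cS(M)\longrightarrow\cS(M^+),\qquad h\ot s\mapsto b[h]s,
\end{equation}
is bijective. Adding a marking to an already marked boundary component is the special case in which $e'$ lies on a separate ball.

Let $\Theta$ be the splitting map along a disk with boundary in $Y$. By \cite[Proposition 6.3]{W}, after a linear isomorphism of its target, $\Theta$ is the adding marking map $\cS(M,N)\to\cS(M,N\cup e')$ with $e'\subset Y$. We identify these two maps.

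\subsection{$O_q(SLn)$ at a root of unity}
From now on $v$ is a root of unity, except in Subsection \ref{semisimple}. Put $\beta(\lambda,\mu)=q^{(\lambda,\mu)}$, where $(\be_i,\be_j)=\delta_{ij}-1/n$ and $q^{1/n}=v^2$. Let $K_\lambda\in H^*$ act on vectors of weight $\mu$ by $\beta(\lambda,\mu)$. Write $|\nu|=\sum\nu_i$ for $\nu\in\BZ^n$. Testing against the roots and then against $\be_1$ gives
\[
P^*:=\{\lambda\in P\mid\beta(\lambda,\cdot)^2=1\}=\{\ell\nu\mid \nu\in\BZ^n,\ d\text{ divides }|\nu|\}.
\]
This lattice has index $d\ell^{n-1}$ in $P$.

Let $\eta=q^{\ell^2}=\pm1$. The elements $x_{ij}=u_{ij}^\ell$ are the standard generators of a Hopf subalgebra $O_\eta(SLn)\subset H$; see \cite{PW} and \cite[Theorem 1.1]{KLW}. Let $Z$ be the span of the monomials in the $x_{ij}$ of degree divisible by $d$. It is a Hopf subalgebra. If $Z_{\lambda,\mu}\ne0$, then $\lambda,\mu\in P^*$ and $\lambda-\mu\in\ell Q$.

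\begin{lemma}\label{rform}
For $x\in O_\eta(SLn)\cap H_{\lambda,\mu}$ we have $r(x,\cdot)=r(\cdot,x)=\ve(x)K_\lambda$. Consequently $x_{ij}u_{kl}=\pm u_{kl}x_{ij}$.
\end{lemma}
\begin{proof}
The matrix of functionals $r(x_{ij},\cdot)=r(u_{ij},\cdot)^\ell$ is multiplicative up to reversing the order. So it is determined by its action on $V$. There $r(u_{ii},\cdot)$ acts as $K_{\be_i}$. For $i\ne j$, the functional $r(u_{ij},\cdot)$ acts as $q-q^{-1}$ times an operator of square zero, so its $\ell$-th power vanishes, also when $\ell=1$. The same argument applies to $r(\cdot,x_{ij})$. The last claim is the commutation rule given by $r$, since $q^\ell=\pm1$.
\end{proof}

\section{An action of $\Gamma(M,N)$ on $S_n(M,N,v)$}

In this section $(M,N)$ is essentially marked. For $a,a'\in\bigoplus P$, put $\beta(a,a')=\prod_i\beta(a_i,a'_i)$.

\subsection{Transparent arcs}
\begin{lemma}\label{transparent}
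Let $x\in Z$ be homogeneous. Moving an end of $\alpha(x)$ of weight $\lambda$ past an adjacent end of weight $\mu$, by either crossing, multiplies $\alpha(x)\cup w$ by the sign $\beta(\lambda,\mu)$. A crossing change between $\alpha$ and $w$, or of $\alpha$ with itself, does not change $\alpha(x)\cup w$.
\end{lemma}
\begin{proof}
The first claim follows from (RT) and Lemma \ref{rform}, because $\Delta Z\subset Z\ot Z$. To perform a crossing change, push the two strands to the top of a marking, where they form adjacent cups, and insert a full twist on the two middle legs. Absorb the cups into the marking. By \eqref{cut}, all pieces of $\alpha$ are labeled by elements of $Z$. By the first claim the full twist acts as the square of a sign.
\end{proof}

So for $x\in Z$ there is an operator $T_\alpha(x)$ on $\cS(M)$ which adds $\alpha(x)$ with its ends above all others. If $\alpha$ runs from marking $j$ to marking $i$ and $x\in Z_{\lambda,\mu}$, its degree $\mu[j]-\lambda[i]$ lies in
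\[
\Lambda_0=\Big\{a\in\bigoplus P^*\ \Big|\ \sum a_i\in\ell Q\Big\}.
\]
Let $T$ be such an operator, of degree $a$. Let $X$ be another one, or the action of a homogeneous element of the skein algebra of a placed surface, of degree $a'$. Lemma \ref{transparent} gives
\begin{equation}\label{comm}
TX=\beta(a,a')XT.
\end{equation}

\subsection{Removing the signs}\label{signs}
Define a homomorphism $p:P^*\to\BZ/2$ by $(-1)^{p(\lambda)}=\beta(\lambda,\lambda)$. It vanishes on $\ell Q$. The bicharacter $(-1)^{p(\lambda)p(\mu)}\beta(\lambda,\mu)$ on $P^*$ is alternating. So it equals $\sigma(\lambda,\mu)/\sigma(\mu,\lambda)$ for some bicharacter $\sigma$, which we fix. Let $Z^\sigma$ be the coalgebra $Z$ with the product
\[
x\star y=\sigma(\lambda,\lambda')^{-1}\sigma(\mu,\mu')\,xy,\qquad x\in Z_{\lambda,\mu},\ y\in Z_{\lambda',\mu'}.
\]

\begin{lemma}\label{dual}
There is a Hopf algebra isomorphism $Z^\sigma\simeq O(G)$ which takes the weight $\ell\nu$ to the weight $\nu$.
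\end{lemma}
\begin{proof}
The bialgebra $O_\eta(M(n))$ is the twist, by the same formula, of $O(M(n))$ by the bicharacter $\sigma_0$ on $\BZ^n$ with $\sigma_0(\be_i,\be_k)=\eta$ for $i<k$ and $1$ otherwise. Pull $\sigma$ back to $L=\{\nu\in\BZ^n\mid d\text{ divides }|\nu|\}$ along $\nu\mapsto\ell\nu$. On $L$, the commutator of $\sigma_0\sigma$ is
\[
(\nu,\nu')\mapsto(-1)^{p(\ell\nu)p(\ell\nu')}\big(\eta v^{-2\ell^2}\big)^{|\nu||\nu'|}.
\]
It is alternating and factors through the cyclic group $d\BZ$, so it is trivial. Thus $\sigma_0\sigma$ is symmetric on $L$, and hence a coboundary.

Rescaling homogeneous elements now identifies the two bialgebras spanned by the monomials of degree divisible by $d$. The quantum determinant is grouplike of degree $n$, so it goes to $\det$. It has weight zero in $P$, so multiplication by it is not affected by $\sigma$. Setting both determinants equal to $1$ gives the result.
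\end{proof}

\begin{lemma}\label{gamma}
There is a bicharacter $\gamma$ on $\Lambda$ with $\gamma(a',a)=\beta(a,a')\gamma(a,a')$ for all $a\in\Lambda_0$ and $a'\in\Lambda$.
\end{lemma}
\begin{proof}
Put $\Lambda^1=Q[1]$ and $\Lambda^i=\{\lambda[i]-\lambda[1]\mid\lambda\in P\}$ for $i>1$. Then $\Lambda=\bigoplus\Lambda^i$, and in these coordinates $\Lambda_0=\ell Q\oplus P^*\oplus P^*\oplus\cdots$. Choose an integral bilinear form $g$ on $Q$ with $g(a,a')+g(a',a)=(a,a')$. On $\Lambda^i\times\Lambda^j$, let $\gamma$ be $q^g$ if $i=j=1$, let it be $\beta$ if $i>j$, and let it be $1$ otherwise. For $i=j=1$ the identity follows from $q^{2\ell}=1$. In the other cases it follows from $\beta^2=1$ on $P^*\times P$.
\end{proof}

Fix $\gamma$. For a homogeneous operator $X$ put $X^\gamma(s)=\gamma(\deg X,\deg s)X(s)$. Then $X^\gamma X'^{\,\gamma}=\gamma(\deg X,\deg X')(XX')^\gamma$, and \eqref{comm} becomes
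\begin{equation}\label{central}
T^\gamma X^\gamma=X^\gamma T^\gamma.
\end{equation}
Let $\cA(\Sigma)$ be $S_n(\Sigma,v)$ with the product $\gamma(\deg x,\deg y)xy$. If $\Sigma$ is placed on $\partial M$, then $\cA(\Sigma)$ acts on $\cS(M)$ by the operators $X^\gamma$.

We need one more normalization. Consider the algebra generated by symbols $t_i^\lambda$, for $i\ge1$ and $\lambda\in P^*$, with $t_i^0=1$ and
\[
t_i^\lambda t_i^\mu=\sigma(\lambda,\mu)t_i^{\lambda+\mu},\qquad t_i^\lambda t_j^\mu=(-1)^{p(\lambda)p(\mu)}t_j^\mu t_i^\lambda\quad(i\ne j).
\]
It is graded by $\bigoplus P^*$, with one dimensional pieces. An element of degree $a\in\Lambda_0$ has even total parity. So it commutes with any element of degree $a'$ up to the factor $\beta(a,a')$. A twisted group algebra of a free abelian group is determined by its commutator. We can therefore fix nonzero elements $t^a$ of degree $a\in\Lambda_0$ with $t^at^{a'}=\gamma(a,a')t^{a+a'}$. The rule $T\ot t^{\deg T}\mapsto T^\gamma$ is then multiplicative.

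For $\alpha$ running from marking $j$ to marking $i$ and $x\in Z_{\lambda,\mu}$, let $\tilde\alpha(x)$ be the operator which this rule assigns to
\[
T_\alpha(x)\ot(t_i^\lambda)^{-1}t_j^\mu.
\]
If $i=j$ and $\lambda=\mu$, it is just $T_\alpha(x)$.

\subsection{Construction of the action}
Framed arcs, up to isotopy and crossing changes, form a groupoid under $*$. Appending to each arc the half turn made by a cup identifies it with the fundamental groupoid of the frame bundle. It is an extension of $\pi_1(M,N)$ by $\BZ/2$, and a relative spin structure splits this extension. We fix one and use it to frame the elements of $\pi_1(M,N)$. Submanifolds carry the restricted structure.

\begin{proposition}\label{action}
There is a unique action of $\Gamma(M,N)$ on $\cS(M)$ in which the function $\rho\mapsto x(\rho(\alpha))$, for $x\in O(G)=Z^\sigma$, acts as $\tilde\alpha(x)$. It is natural for embeddings which preserve the numbering and the spin structure. It commutes with $\cA(\Sigma)$ for every placed surface $\Sigma$.
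\end{proposition}
\begin{proof}
By \eqref{central}, the operators $\tilde\alpha(x)$ generate a commutative algebra $R$ which commutes with $\cA(\Sigma)$.

In $\tilde\alpha(x)\tilde\alpha(y)$, move both ends of $\alpha(x)$ below the terminal end of $\alpha(y)$, and reorder the symbols $t$ in the same way. The two resulting signs cancel. The cables are now nested and form $\alpha(xy)$, while the symbols contribute $\sigma(\lambda,\lambda')^{-1}\sigma(\mu,\mu')$. So $\tilde\alpha(x)\tilde\alpha(y)=\tilde\alpha(x\star y)$, and $\tilde\alpha$ is an $R$-point of $G$.

Equation \eqref{cut} gives $\widetilde{\alpha'*\alpha}(x)=\tilde\alpha'(x_1)\tilde\alpha(x_2)$, since the two middle symbols cancel. Thus $\alpha\mapsto\tilde\alpha$ is a homomorphism $\pi_1(M,N)\to G(R)$, that is, an algebra map $\Gamma(M,N)\to R$. Naturality is clear from the construction.
\end{proof}

In particular $\Gamma(\Sigma)$ maps to the center of $\cA(\Sigma)$.

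\begin{rem}\label{spin}
By (RT), a trivial arc with a full twist acts by the ribbon functional. This functional is central, so it defines a central element $z\in G$ with $z^2=1$. Changing the spin structure by a class $h$ therefore replaces $\rho$ by $z^h\rho$.
\end{rem}

\begin{rem}
In the coprime case $\beta=1$ on $P^*\times P$, and we take $\sigma=\gamma=1$ and $\tilde\alpha=T_\alpha$. Then $\tilde\alpha(x_{ij})$ adds $m$ parallel copies of a stated arc. This is the action of \cite[Section 7]{W}, composed with the isomorphism $\Gamma(M,N)\simeq S_n(M,N,1)$ of \cite[Section 5]{W}.
\end{rem}

\section{The skein algebra of the annulus}

Let $\BA$ be the annulus with one boundary edge on each boundary circle, corresponding to markings $e\neq e'$. Let $b$ be an arc from $e$ to $e'$. Let $c$ be the simple loop at $e$ parallel to the boundary. We choose its heights and orientation so that it becomes the trivial cap when the other circle is filled in.

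The arcs $b,c$ form a saturated system, and $c(H)$ is the skein algebra of a collar of the circle containing $e$. The annulus is placed on the boundary of a ball with two markings, whose skein module is $H$. There $b[h]$ acts by left multiplication.

\subsection{The loop around a marking}
Suppose that $c$ bounds a disk in $\partial M$ containing $e$ and no other marking, as it does on this ball. Then $c(x)$ encircles the strands which end on $e$. By (RT) it acts on their state by $\omega(x,\cdot)\in H^*$. Here $\omega$ is the bilinear form which describes the double braiding or its inverse. The arguments below apply to either sign. The space
\[
J=\{\omega(x,\cdot)\mid x\in H\}\subset H^*
\]
is a subalgebra, because it is the image of $c(H)$ in $\End(H)$. Let $E_i,F_i\in H^*$ be the Chevalley generators.

\begin{lemma}\label{small}
We have $J=(H/HZ^+)^*$ and $\dim J=D$. If $\ell=1$, then $J$ is spanned by the $K_{2\lambda}$. If $\ell>1$, then $J$ contains $E_iK_{\lambda_i}$ and $F_iK_{\mu_i}$ for suitable weights $\lambda_i,\mu_i$. Also $H$ is a finitely generated $Z$-module.
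\end{lemma}
\begin{proof}
By Lemma \ref{rform}, the double braiding with a $Z$-comodule is trivial. Hence $J$ annihilates $HZ^+$. We bound the two dimensions.

The ordered monomials span $H$, and $\ell$-th powers commute with the generators up to sign. This gives finite generation over $Z$. Modulo $HZ^+$ we have, for $h\in H$ and $i\ne j$,
\[
hx_{ii}^d\equiv h,\qquad hx_{ij}\equiv\pm hx_{ii}(x_{ij}x_{ii}^{d-1})\equiv0,\qquad hx_{ii}\equiv hx_{11}(x_{ii}x_{11}^{d-1})\equiv hx_{11}.
\]
So the exponent of $u_{11}$ can be reduced below $d\ell$ and all other exponents below $\ell$, without changing them modulo $\ell$. By first multiplying by a power of $\det_q=1$, we may assume that the total degree in the last row is divisible by $\ell$. This leaves $d\ell^{n^2-1}$ monomials. Thus $\dim H/HZ^+\le D$.

The matrix $(\omega(u_{ij},\cdot))$, or its inverse, is the product of the matrices $(r(\cdot,u_{ij}))$ and $(r(u_{ij},\cdot))$. These are triangular of opposite types, with diagonal entries $K_{\be_i}$. Their entries next to the diagonal are $(q-q^{-1})E_i$ and $(q-q^{-1})F_i$, up to nonzero scalars and factors $K_\lambda$ \cite[Section 8.5]{KS}. So $(\omega(u_{ij},\cdot))$ has a Gauss decomposition with pivots $K_{2\be_i}^{\pm1}$. The pivots have finite order, so Gaussian elimination takes place inside $J$. Hence $J$ contains all $K_{2\lambda}$ and, if $\ell>1$, the stated multiples of $E_i$ and $F_i$.

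Root vectors are iterated $q$-commutators of the generators. So $J$ contains elements
\[
F^{\mathbf a}E^{\mathbf a'}K_{\nu(\mathbf a,\mathbf a')+2\lambda},\qquad\lambda\in P/P^*,
\]
for certain weights $\nu(\mathbf a,\mathbf a')$. Here $F^{\mathbf a}$ and $E^{\mathbf a'}$ run over the PBW monomials with all exponents less than $\ell$. Lusztig's modified algebra, specialized at $q$, has the divided power basis $F^{(\mathbf a)}E^{(\mathbf a')}1_\mu$ and acts faithfully on the sum of all finite dimensional comodules \cite{Lu}. Together with the independence of characters, this shows that the displayed elements are independent. Their number is $\ell^{n(n-1)}\cdot d\ell^{n-1}=D$.
\end{proof}

\subsection{An endomorphism algebra}
Let $\cH$ be the algebra $\cA$ of the bigon around $b$. Its central subalgebra $\Gamma_b=O(G)$ is the subspace $b(Z)=b[Z]$. The graded subspace $c(Z^+)$ is central in $\cA(\BA)$. Using the rescaled product, put
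\[
\cD=\cA(\BA)/(c(Z^+)),\qquad \fu=c(H)/(c(Z^+)).
\]
The action on the empty web in the ball gives a character $\ve:\fu\to\C$, $c(x)\mapsto\ve(x)$.

\begin{proposition}\label{heis}
(a) $\cH$ is a projective $\Gamma_b$-module of rank $D$, and $\cD\simeq\End_{\Gamma_b}(\cH)$.

(b) We have $\dim\fu=D$, and multiplication gives bijections $\cH\ot\fu\to\cD$ and $\fu\ot\cH\to\cD$.

(c) $\fu$ is a Frobenius algebra. It is semisimple if $\ell=1$.
\end{proposition}
\begin{proof}
We first use the products before rescaling. For homogeneous $k\in Z$ and $x\in H$, Lemma \ref{transparent} gives $c(k)c(x)=\pm c(kx)$. The sign depends on $k$ only through the degree of $c(k)$. Hence $c(Z^+)c(H)=c(Z^+H)$. The antipode exchanges $Z^+H$ and $HZ^+$, so $\dim\fu\le D$. Since $\fu$ maps onto $J$, it maps bijectively.

The right $Z$-linear maps $\psi:H\to H$ correspond bijectively to the linear maps $\phi:H/HZ^+\to H$, by
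\[
\phi(y)=\psi(y_2)S^{-1}(y_1),\qquad\psi(y)=\phi(y_2)y_1.
\]
By Lemma \ref{small}, the map $H\ot J\to\End_Z(H)$ which sends $h\ot f$ to $y\mapsto h\cdot(fy)$ is therefore bijective. This operator is the action of $b[h]c(x)$ when $f=\omega(x,\cdot)$, and these products span $\cD$. After rescaling by $\gamma$ we obtain
\begin{equation}\label{iso}
\cH\ot\fu\simeq\cD\simeq\End_{\Gamma_b}(\cH).
\end{equation}

The map $H\ot_ZH\to H\ot(H/Z^+H)$, $x\ot y\mapsto xy_1\ot\bar y_2$, has inverse $x\ot\bar y\mapsto xS(y_1)\ot y_2$. So the graded left $H$-module $H\ot_ZH$ is projective. Rescaling preserves graded projective modules, so $\cH\ot_{\Gamma_b}\cH$ is projective over $\cH$.

Localize at a maximal ideal $\mathfrak m$ of $\Gamma_b$, take a minimal presentation of $\cH_{\mathfrak m}$, and tensor it with $\cH_{\mathfrak m}$. The image of the relation matrix is then a direct summand of some $\cH_{\mathfrak m}^k$ and lies in $\mathfrak m\cH_{\mathfrak m}^k$. It vanishes by Nakayama's lemma. As $\Gamma_b\subset\cH$, the relation matrix is zero. So $\cH$ is projective. By \eqref{iso} its rank $k$ satisfies $k^2=Dk$, whence $k=D$.

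The map $\fu\ot\cH\to\cD$ is onto by Subsection \ref{webs}(iii). Both sides are projective of rank $D^2$, so it is bijective.

A fiber of $\cD$ is a matrix algebra, so it is isomorphic to its dual as a bimodule. It is free of rank $D$ over $\fu$ on both sides. Hence $\fu^D\simeq(\fu^*)^D$ as right modules, and $\fu\simeq\fu^*$ by the Krull--Schmidt theorem. If $\ell=1$, then $\fu$ lies in degree zero and is the group algebra of $P/P^*$.
\end{proof}

By (c), the elements $\Omega\in\fu$ with $\Omega\fu^+=0$ form a line. The right $\cD$-module
\[
\mathcal X=\cD/\fu^+\cD
\]
is isomorphic to $\cH$ as a $\Gamma_b$-module, by (b). Morita equivalence therefore gives
\begin{equation}\label{X}
\mathcal X\simeq\mathcal L\ot_{\Gamma_b}\Hom_{\Gamma_b}(\cH,\Gamma_b)
\end{equation}
for an invertible $\Gamma_b$-module $\mathcal L$. In particular $\mathcal X$ is projective over $\cD$, and hence over $\fu$.

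\section{Fully marked three manifolds}

\subsection{Attaching a $2$-handle}
Let an annulus with a single boundary edge be placed on $\partial M$ at a marking $e$, and let $c$ be its loop as above. Let $M^-$ be obtained by attaching a $2$-handle along its core. We give $M$ the spin structure restricted from $M^-$.

\begin{lemma}\label{two}
The algebra $\fu$ acts on $W=\cS(M)\ot_{\Gamma(M)}\Gamma(M^-)$, and $\cS(M^-)=W/\fu^+W$.
\end{lemma}
\begin{proof}
In $M^-$ the arc $c$ is isotopic to the trivial cap. So its framing is the one given by the spin structure, and $c(x)s=\ve(x)s$ in $\cS(M^-)$ for $s\in\cS(M)$. The algebra $\Gamma(M^-)$ is obtained from $\Gamma(M)$ by imposing $\rho(c)=1$. Hence $W=\cS(M)/c(Z^+)\cS(M)$.

By general position with respect to the cocore, $\cS(M)\to\cS(M^-)$ is onto, and its kernel is spanned by handle slide differences $w'-w$. Here $w'$ is a band sum of $w$ with the attaching curve. After an isotopy, the band lies in a small box at the top of $e$. Absorbing this box by (RT) gives $w'=\sum_j c(x^j)s^j$ for some $x^j\in H$ and $s^j\in\cS(M)$. The same calculation, with the trivial cap in place of $c$, gives $w=\sum_j\ve(x^j)s^j$. So the kernel is $c(H^+)\cS(M)$.
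\end{proof}

\subsection{Proofs for Theorem \ref{main}(a) and Theorem \ref{end}}
Call a compact fully marked manifold {\bf good} if $\cS(M)$ is finitely generated and projective of rank $D^{\sharp N-\chi(M)}$, and all its fibers are simple $\cA(\Sigma_M)$-modules.

We use two operations. The first attaches a $1$-handle between distinct markings. The second attaches a $2$-handle along the core of a placed copy of $\BA$. In both cases one of the two boundary surfaces, $\Sigma'$, is obtained from the other, $\Sigma''$, by joining $\BA$ to it at two boundary edges. A saturated system of $\Sigma''$ together with $b,c$ is saturated in $\Sigma'$. Thus
\begin{equation}\label{span}
\cA(\Sigma')=\cA(\BA)\cA(\Sigma'')=\cA(\Sigma'')\cA(\BA).
\end{equation}

\begin{lemma}\label{good1}
For a $1$-handle between distinct markings, $M$ is good if and only if $M^+$ is good.
\end{lemma}
\begin{proof}
We have $\Gamma(M^+)=\Gamma_b\ot\Gamma(M)$, and \eqref{one} gives $\cS(M^+)\simeq\cH\ot\cS(M)$ over this algebra. Since $\chi(M^+)=\chi(M)-1$, the two claims about projectivity and rank are equivalent.

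A fiber has the form $\cH_g\ot\cS(M)_\rho$ with $g\in G$. On it $\cA(\BA)$ acts as $\End(\cH_g)\ot1$. The algebra $\cA(\Sigma_M)$ preserves $1\ot\cS(M)_\rho$ and acts there as on $\cS(M)_\rho$. So every submodule is $\cH_g\ot W'$ for a submodule $W'$ of $\cS(M)_\rho$. Conversely, if $W'$ is a submodule, then by \eqref{span} the subspace $1\ot W'$ generates exactly $\cH_g\ot W'$.
\end{proof}

\begin{lemma}\label{good2}
Let $M^-$ be obtained by attaching a $2$-handle along a placed copy of $\BA$. If $M$ is good, so is $M^-$.
\end{lemma}
\begin{proof}
The module $W$ of Lemma \ref{two} is projective of rank $D^{\sharp N-\chi(M)}$ over $\Gamma(M^-)$. The algebra $\cD$ acts on it, compatibly with $\Gamma_b\to\Gamma(M^-)$. By Morita equivalence, $W\simeq\cH\ot_{\Gamma_b}W'$ with $W'$ projective of rank $D^{\sharp N-\chi(M)-1}$. By \eqref{X},
\[
\cS(M^-)=\mathcal X\ot_\cD W\simeq\mathcal L\ot_{\Gamma_b}W'.
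\]
This has the required rank, as $\chi(M^-)=\chi(M)+1$.

On a fiber, the quotient map $\pi:\cH_g\ot W'_\rho\to W'_\rho$ is given by a nonzero functional on $\cH_g$. It commutes with $\cA(\Sigma_{M^-})$. Let $0\ne w\in W'_\rho$. The subspace $\cH_g\ot w$ is stable under $\cA(\BA)$, and $W_\rho$ is simple over $\cA(\Sigma_M)$. So \eqref{span} gives $W_\rho=\cA(\Sigma_{M^-})(\cH_g\ot w)$. Applying $\pi$ shows that $w$ generates $W'_\rho$.
\end{proof}

Let $(M,N)$ be compact and fully marked. By Lemma \ref{good1} we may add markings until each boundary component has at least two. A disjoint union of once marked balls is good. By Lemma \ref{good1}, so is a disjoint union of handlebodies with at least two markings each.

The manifold $M$ is obtained from such a union by attaching $2$-handles along disjoint curves which miss $N$. Every complementary region of these curves contains at least two markings. So the two sides of each curve can be joined to the upper ends of two distinct markings, by disjoint arcs missing the other curves. This extends a neighborhood of the curve to a placed copy of $\BA$. By Lemma \ref{good2}, $M$ is good. This proves Theorem \ref{main}(a).

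Apply this to the thickening of $\Sigma_M$. Since $\sharp N-\chi(\Sigma_M)=2(\sharp N-\chi(M))$, the two sides in Theorem \ref{end} are projective of the same rank. By Burnside's theorem the action map is onto on every fiber. It is therefore an isomorphism.\qed

\section{Boundary components without markings}

\subsection{A family of diagonal representations}
Let $Y^\circ$ be a surface of genus $g\geq 0$ with one boundary circle and one boundary edge, and let $c$ be its boundary parallel loop. Let $\mathbb T\subset G$ be the diagonal torus. For $\varphi\in H^1(Y^\circ;\BZ)$ and $t\in\mathbb T$, put $\rho_t=t^\varphi$. Since $\rho_t(c)=1$, the algebra $\fu$ maps to $\cA(Y^\circ)_{\rho_t}$.

\begin{lemma}\label{jump}
For any spin structure, $\cA(Y^\circ)_{\rho_t}\simeq\End(L_t)$, where the $L_t$ are the fibers of a vector bundle of rank $D^g$ on $\mathbb T$. The function $\delta(t)=\dim L_t/\fu^+L_t$ is upper semicontinuous. Moreover:

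(a) there is a vector $s\in L_1$ with $\fu^+s=0$ and $s\notin\fu^+L_1$;

(b) if $\ell>1$ and $\varphi\ne0$, then $\delta(1)>\delta(t)$ for generic $t$.
\end{lemma}
\begin{proof}
Let $\zeta^n=1$ and $h\in H^1(Y^\circ;\BZ)$. A web $w$ has a homology class modulo $n$, and $w\mapsto\zeta^{h(w)}w$ is an automorphism of $\cA(Y^\circ)$ fixing $c(H)$. It multiplies representations by the central character $\zeta^{\ell h}$. As $\gcd(\ell,n/d)=1$, the elements $\zeta^\ell$ exhaust the center of $G$. By Remark \ref{spin}, it is enough to treat one spin structure.

Choose a handlebody $B$ with one marking such that $\Sigma_B=Y^\circ$ and $\varphi$ extends over $B$. Embed $B$ in a once marked ball, and restrict the spin structure of the ball. Put $L_t=\cS(B)_{\rho_t}$. The first assertions follow from Theorems \ref{main}(a) and \ref{end}.

(a) The empty web satisfies $c(x)\emptyset=\ve(x)\emptyset$. The embedding in the ball gives a functional $L_1\to\C$ which kills $\fu^+L_1$ and sends $\emptyset$ to $1$.

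(b) Choose a loop $\alpha$ in $B$ with $k=\varphi(\alpha)\ne0$. If $x$ is a matrix coefficient of a comodule $X$, then the state of $\alpha(x)$ lies in $X^*\ot X$, and $c(H)$ acts on it through $J$. So by Lemma \ref{small}, $\alpha(x)\in c(H^+)\cS(B)$ whenever this state lies in the image of $E_1$ or of $F_1$.

Take for $X$ the degree $m$ part of the quantum symmetric algebra of $V$, with generators $z_1,\dots,z_n$. Let $w_j=z_1^{m-j}z_2^j$, and let $y^j\in H$ be the matrix coefficient of $w_j^*\ot w_j$, using the monomial basis. Up to nonzero scalars, $E_1w_1=w_0$ and $F_1w_j=[m-j]w_{j+1}$. Here $[m-j]\ne0$ for $0<j<\ell$. Apply $E_1$ to $w_0^*\ot w_1$, and $F_1$ to $w_{j+1}^*\ot w_j$ for $0<j<\ell$. Each result is a combination of two consecutive diagonal terms, with both coefficients nonzero. Hence
\[
\alpha(y^0-\kappa y^\ell)\in c(H^+)\cS(B)\qquad\text{for some }\kappa\ne0.
\]

The $q^2$-binomial theorem shows that the coaction sends $z_j^\ell$ to $\sum_i z_i^\ell\ot x_{ij}$. So $y^0,y^\ell\in Z$. Both have counit $1$ and equal left and right weights. By Lemma \ref{dual}, they restrict to the characters $t_1^d$ and $t_1^{d-1}t_2$ of $\mathbb T$.

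Consider the finitely generated $O(\mathbb T)$-module with fibers $L_t/\fu^+L_t$. In it, the class of $\emptyset$ is killed by the nonzero function $t_1^{dk}-\kappa t_1^{(d-1)k}t_2^k$. By (a), this class is nonzero at $t=1$. So the module is not locally free at $1$. As $\mathbb T$ is reduced and irreducible, $\delta(1)$ exceeds the generic value.
\end{proof}

\begin{lemma}\label{omega}
If $\ell>1$, then $\ve(\Omega)=0$.
\end{lemma}
\begin{proof}
Otherwise $\Omega/\ve(\Omega)$ is an idempotent whose rank on $L_t$ is $\delta(t)$. Then $\delta$ is constant, contrary to Lemma \ref{jump}(b) with $g=1$.
\end{proof}

\subsection{Proof for Theorem \ref{main}}
Let $Y_1,\dots,Y_k$ be the unmarked components of $\partial M$, of genera $g_i$. Drill out disjoint arcs joining them to points next to markings. The result $M_0$ is fully marked. We recover $M$ by attaching $2$-handles one at a time. The $i$-th handle is attached along the boundary parallel loop of a placed surface $Y_i^\circ$. By Lemma \ref{two}, $\cS(M)$ is a quotient of $\cS(M_0)$, so it is finitely generated.

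If $\ell=1$, then $\fu$ is semisimple. At each step $W/\fu^+W$ is then a direct summand of $W$, so $\cS(M)$ is projective. If all $g_i$ vanish, fill the spheres $Y_i$ with balls. This changes neither $\cS(M)$ nor $\Gamma(M)$, and part (a) applies.

Finally, suppose $\ell>1$ and $g_1>0$. Two curves on $Y_1$ which meet once cannot both be rationally null-homologous in $M$. So there is a homomorphism $\varphi:\pi_1(M,N)\to\BZ$ which is nonzero on $Y_1$. Put $\rho_t=t^\varphi$. A module over $\End(L_t)$ is a sum of copies of $L_t$. So the $i$-th handle multiplies the dimension of the fiber by $\delta_i(t)/D^{g_i}$, and
\begin{equation}\label{dim}
\dim\cS(M)_{\rho_t}=D^{\sharp N-\chi(M_0)}\prod_{i=1}^k\frac{\delta_i(t)}{D^{g_i}}.
\end{equation}
By Lemma \ref{jump}, every $\delta_i(1)$ is positive and at least the generic value of $\delta_i$. For $i=1$ it is strictly larger. So the fiber dimension is not constant on the connected variety $\mathbb T$, and $\cS(M)$ is not projective.\qed

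Formula \eqref{dim} holds for any $\varphi$, without assumptions on $\ell$ or the genera. In particular the fiber at the trivial representation is never zero.

\section{The kernel of the splitting map}

\subsection{Proof for Theorem \ref{kernel}}\label{kerproof}
Suppose $Y\cap N=\emptyset$. In $\partial M'$, the surface $Y$ together with the wall of the drilled tube forms a surface $Y^\circ$, placed at a marking $e$. We obtain $M$ by attaching a $2$-handle along its boundary parallel loop $c$. By Lemma \ref{two}, $\cS(M,N)=W/\fu^+W$.

Let $e'$ be the new marking on $Y$, and let $b\subset Y^\circ$ run from $e$ to $e'$. A neighborhood of $b\cup c$ is a placed copy of $\BA$. By \eqref{one} and Proposition \ref{heis}(b),
\begin{equation}\label{induced}
\cS(M',N\cup e')\big/c(Z^+)\cS(M',N\cup e')=\cH\ot W=\cD\ot_\fu W.
\end{equation}
Apply Lemma \ref{two} again. It identifies $\Theta$ with
\[
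W/\fu^+W\longrightarrow\mathcal X\ot_\fu W,\qquad w\mapsto\bar1\ot w.
\]
Embed the projective right $\fu$-module $\mathcal X$ as a direct summand of a free one. We have $\bar1\ne0$ and $\bar1\,\fu^+=0$. So the coordinates of $\bar1$ are scalar multiples of $\Omega$, not all zero. Hence $\bar1\ot w=0$ if and only if $\Omega w=0$. This proves (a). The same argument describes $\Ker\Theta_\rho$ in terms of $W_\rho$.

Now let $\ell>1$ and let $\rho$ be trivial. By \eqref{dim} for $M'$, the space $W_\rho$ is a nonzero sum of copies of $L_1$. The vector $s$ of Lemma \ref{jump}(a) satisfies $\Omega s=\ve(\Omega)s=0$, by Lemma \ref{omega}. Since $s\notin\fu^+L_1$, the map $\Theta_\rho$ is not injective. If $Y$ is a sphere, then $c$ bounds the disk $Y^\circ$. So $\fu$ acts on all of $W$ by $\ve$, and $\Theta=0$.

If instead $Y\cap N\ne\emptyset$, then by \eqref{one} the map $\Theta$ is $s\mapsto1\ot s\in\cH\ot\cS(M,N)$. This is split injective over $\Gamma(M,N)$, so every $\Theta_\rho$ is injective.\qed

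\subsection{Proof for Theorem \ref{range}}\label{semisimple}
Suppose first that $q^2\ne1$ is a root of unity. Take $S^2\times[0,1]$ with one marking. Its skein module is $\C$. By Theorem \ref{kernel}(b), splitting along a disk with boundary on the unmarked sphere gives the zero map.

For all other $q$, no quantum integer $[k]$ with $k\ge1$ vanishes. The Hecke algebras and the category of $H$-comodules are then semisimple. Let $\mathcal W$ be the category of webs in a cube modulo the interior relations. We recall why $\mathrm{RT}$ is fully faithful on $\mathcal W$; compare \cite{Po}.

In an endomorphism of $k$ parallel strands, sinks and sources can be removed in pairs. So $\End_{\mathcal W}(V^{\ot k})$ is a quotient of the Hecke algebra, and it is $\C$ for $k=0,1$. The sink and the source identify the image of the antisymmetrizing idempotent $a_n$ with the empty object. Hence $a_{n+1}$ is a scalar multiple of $a_n\ot1$, and applying $\mathrm{RT}$ shows that the scalar is zero. By quantum Schur--Weyl duality, $\mathrm{RT}$ is bijective on $\End_{\mathcal W}(V^{\ot k})$. Any other morphism space either vanishes on both sides for degree reasons modulo $n$, or is a retract of one of these. To see this, bend strands and use that the empty object is a retract of $V^{\ot n}$.

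Now let $w$ be a stated web in $(M,N\cup e')$. Project its state at $e'$ equivariantly onto the invariants. Regard the result as a combination of webs in $\mathcal W$, and use it to cap off the ends of $w$ on $e'$. The projection commutes with every $\mathrm{RT}(\tau)$, so this operation respects the relations (RT) at $e'$. It clearly respects the other relations. It defines a left inverse of the adding marking map.\qed

\subsection{Proof for Theorem \ref{support}}
In the coprime case $Z=O(G)$ is central in $H$, and $r$ factors through $H/HZ^+$ in both variables by Lemma \ref{rform}. The dual Hopf algebra $J$ is the small quantum group. For $m>1$ we use the following results of \cite{GK} and \cite[Theorems 1.2.3 and 1.2.4]{BNPP}, which apply since $m$ is odd and does not divide $n$.
\begin{itemize}
\item The even cohomology ring of $J$ is, $G$-equivariantly, the coordinate ring of a closed subvariety $\mathcal N$ of the nilpotent cone of $\mathfrak g=\mathfrak{sl}_n$. Linear functions have degree $2$.
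\item The $\Ext$ groups between two finite dimensional $J$-modules form a finitely generated module over this ring.
\end{itemize}

We may assume that $Y$ is unmarked, and we keep the notation of Subsection \ref{kerproof}. Put $A=\cA(Y^\circ)$. The coaction on states makes $A$ a comodule algebra. The induced action of $J$ is trivial on $\Gamma(Y^\circ)$, so $J$ acts on $A_\rho$.

\begin{lemma}\label{proj}
If $\rho(\pi_1Y)$ commutes with no nonzero nilpotent matrix, then $A_\rho$ is a projective $J$-module.
\end{lemma}
\begin{proof}
We may assume $m>1$. Regard $\mathfrak g$ as an $H$-comodule through $Z$. Since $G$ is reductive, the Lyndon--Hochschild--Serre spectral sequence identifies $\Ext^2(\C,\mathfrak g)$, in the category of comodules, with $(\mathfrak g\ot\Ext^2_J(\C,\C))^G$. Let $\xi$ be the class given by the inclusion $\mathcal N\subset\mathfrak g$. Represent it by an exact sequence of comodules
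\[
0\to\mathfrak g\to X_1\to X_2\to\C\to0.
\]

For a loop $\alpha$ in $Y^\circ$ and a comodule $X$, define
\[
\mathrm{Hol}_X:X\ot A\to X\ot A,\qquad s\ot a\mapsto s_0\ot\alpha(s_1)a.
\]
The coaction sends $\alpha(x)$ to $\alpha(x_2)\ot S(x_1)x_3$, so $\mathrm{Hol}_X$ is a comodule map. It is natural in $X$ and linear over $\Gamma(Y^\circ)$. At $\rho$, it is the identity for $X=\C$ and is $\operatorname{Ad}\rho(\alpha)\ot1$ for $X=\mathfrak g$.

Apply it to the sequence above. We find that $\operatorname{Ad}\rho(\alpha)$ fixes the image of $\xi$ in $\mathfrak g\ot\Ext^2_J(A_\rho,A_\rho)$. So the coordinates of the map $y\mapsto\operatorname{Ad}\rho(\alpha)y-y$ on $\mathcal N$ annihilate $\Ext_J^*(A_\rho,X)$, for every finite dimensional $J$-module $X$. As $\alpha$ varies, their only common zero is $y=0$. By finite generation, $\Ext_J^*(A_\rho,X)$ is finite dimensional. Thus $A_\rho$ has finite projective dimension. Since $J$ is self-injective, $A_\rho$ is projective.
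\end{proof}

Let $I$ be a nonzero left integral of $J$. In a projective module every invariant lies in the image of $I$. So there is an $a_0\in A$ such that $z=Ia_0$ has image $1$ in $A_\rho$. The $J$-linear map $\C\to A$, $1\mapsto z$, factors through the injective module $J$. It therefore extends to a $J$-linear map $\phi:H\to A$ with $\phi(1)=z$.

The loop $c$ is boundary parallel, so it can be drawn disjointly from any web $a$ in $Y^\circ$. Then $c(x)a$ and $a\,c(x)$ differ only in the heights of their endpoints. By (RT),
\[
c(x)a=\sum_i(f_ia)\,c(x^i),
\]
where $f_i\in H^*$ and $x^i\in H$ depend only on $x$. The $f_i$ are built from $r$, so they lie in $J$. The same formula holds for $a=b[h]$, with $f_ib[h]=b[f_ih]$. Hence the map
\[
H\ot W\to W,\qquad b[h]w\mapsto\phi(h)w,
\]
defined on the module \eqref{induced}, commutes with $c(H)$. It induces a $\Gamma(M,N)$-linear map $\cS(M,N\cup e')\to\cS(M,N)$, whose composite with $\Theta$ is induced by the action of $z$ on $W$. Since $W$ is finitely generated and $z$ acts as $1$ on $W_\rho$, this composite is invertible after localizing at $\rho$. This proves the first claim.

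Suppose the condition holds for every unmarked component. Adding one marking to each in turn shows that, after localizing at $\rho$, the module $\cS(M,N)$ is a direct summand of $\cS(M,N')$ with $(M,N')$ fully marked. The latter is projective over $\Gamma(M,N')$, which is free over $\Gamma(M,N)$. This proves the second claim.\qed

\subsection{Further steps}
We do not know whether $\Theta_\rho$ fails to be injective at every $\rho$ excluded by Theorem \ref{support}, when $Y$ is unmarked and $m>1$. Theorem \ref{kernel} proves this at the trivial representation. We have not proved Theorem \ref{support} outside the coprime case. For $N=\emptyset$, only Theorem \ref{range} applies.

\begin{thebibliography}{99}
\bibitem{BNPP} C. Bendel, D. Nakano, B. Parshall and C. Pillen, \emph{Cohomology for quantum groups via the geometry of the nullcone}, Mem. Amer. Math. Soc. 229 (2014), no. 1077.
\bibitem{CF} F. Costantino and M. Faitg, \emph{Braided categories of bimodules from stated skein TQFTs}, preprint, 2025.
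\bibitem{CL} F. Costantino and T. T. Q. L\^e, \emph{Stated skein modules of 3-manifolds and TQFT}, arXiv:2206.10906.
\bibitem{GJS} I. Ganev, D. Jordan and P. Safronov, \emph{The quantum Frobenius for character varieties and multiplicative quiver varieties}, arXiv:1901.11450.
\bibitem{GK} V. Ginzburg and S. Kumar, \emph{Cohomology of quantum groups at roots of unity}, Duke Math. J. 69 (1993), 179--198.
\bibitem{GuJS} S. Gunningham, D. Jordan and P. Safronov, \emph{The finiteness conjecture for skein modules}, arXiv:1908.05233.
\bibitem{KLW} H. K. Kim, T. T. Q. L\^e and Z. Wang, \emph{Frobenius homomorphisms for stated ${\rm SL}_n$-skein modules}, arXiv:2504.08657.
\bibitem{Ki} P. Kinnear, \emph{Non-semisimple Crane--Yetter theory varying over the character stack}, arXiv:2404.19667.
\bibitem{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.
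\bibitem{Ko} J. Korinman, \emph{Skein modules of closed 3 manifolds define line bundles over character varieties}, arXiv:2501.02617.
\bibitem{LS} T. T. Q. L\^e and A. S. Sikora, \emph{Stated $SL(n)$-skein modules and algebras}, arXiv:2201.00045.
\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Ne} C. Negron, \emph{Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1}, arXiv:2311.13797.
\bibitem{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. 89 (1991), no. 439.
\bibitem{Po} A. Poudel, \emph{A comparison between $SL_n$ spider categories}, preprint, 2022.
\bibitem{W} Z. Wang, \emph{On stated $SL(n)$-skein modules}, arXiv:2307.10288, version of July 2023.
\bibitem{W3} Z. Wang, \emph{Representation-reduced stated skein modules and algebras}, arXiv:2312.14316.
\bibitem{W2} Z. Wang, \emph{Stated $SL_n$-skein modules, roots of unity, and TQFT}, arXiv:2401.09995.
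\end{thebibliography}

\end{document}
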